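\documentclass[onecolumn,a4paper,aps,prl,amssymb,amsmath,floatfix]{revtex4}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tors}{\mathrm{Tors}\,}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Torsion in the Cech Cohomology of Icosahedral Projection Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion in the integer Cech cohomology of canonical projection tilings of codimension three is determined, in any dimension and without freeness assumptions. It depends on the directions and multiplicities of the singular planes, but not on their positions. The extension problem left open in earlier work is governed by an explicit invariant modulo 2. The torsion in top degree is then evaluated for all 21 combinations of an icosahedral lattice with families of planes perpendicular to symmetry axes. In particular, $H^3$ is $\Z^{181}\oplus\Z_2$ for the Ammann-Kramer tiling, $\Z^{205}$ for the canonical $D_6$ tiling, and $\Z^{331}\oplus\Z_2^{18}\oplus\Z_4$ for the dual canonical $D_6$ tiling.
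\end{abstract}

\maketitle

\section{Introduction}

The tilings locally isomorphic to a given repetitive tiling form a compact space $\Omega$, whose Cech cohomology is one of the basic invariants of the tiling. For substitution tilings it can be obtained by the method of Anderson and Putnam \cite{AP}. For canonical projection tilings, the rational cohomology is known from the work of Forrest, Hunton and Kellendonk \cite{FHK} and of Kalugin \cite{Kal}, who related $\Omega$ to an arrangement $A$ of subtori in a torus. The integer cohomology is harder, especially in codimension three, which is the case of icosahedral quasicrystals.

G\"ahler, Hunton and Kellendonk treated dimension and codimension three in \cite{GHK08}. Their main theorem assumes that a certain subgroup $S_3\subset H^3(\Omega)$ is free, and asserts that $H^3(\Omega)$ then has the same torsion as $H_2(A)$. In \cite{GHK13} they reported errors in this torsion computation. They determined the cohomology of the Danzer tiling completely, but for the Ammann-Kramer tiling and the two $D_6$ tilings an extension problem in $H^3$ remained unsolved. More recently, Gorinov and Zakharov \cite{GZ} have constructed finite, but large, chain complexes which compute the integer homology of the complement of any arrangement of subtori. To our knowledge, the three open cases have not been evaluated by this or any other method.

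In this paper we solve the extension problem for codimension three in every dimension, with no assumption on $S_3$ (Theorem~\ref{thm1}). The positions of the singular planes, which strongly affect the ranks, turn out to have no influence on the torsion. If $S_3$ is free, the formula of \cite{GHK08} is correct at odd primes, whereas at the prime 2 one has to pass to the kernel of a cubic invariant. The result is simple enough to be evaluated by hand. We do so for every icosahedral arrangement whose planes are perpendicular to symmetry axes (Theorem~\ref{thm2}), and this includes the three open cases.

Two ingredients are taken from \cite{GHK08}: the volume of a chain, and the observation that intersections of translated planes produce additional cycles in $A$. The factor 2 that appears below is akin to the order of the characteristic classes of Charlap and Vasquez \cite{CV}, but we do not use their results.

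\section{Canonical Projection Tilings}

Let $E=E^\parallel\oplus E^\perp$ have dimension $n$, with $\dim E^\perp=3$. Let $\Gamma\subset E$ be a lattice which projects injectively and densely to both summands, and put $T=E/\Gamma$. We consider the class of tilings used in \cite{GHK08}, called rational projection patterns in \cite{GHK13}, but allow any dimension of $E^\parallel$. Thus $n=3\nu$, and the faces of the acceptance domains span $L_2$ orbits of singular planes in $E^\perp$. These lift to an arrangement $A=\bigcup_\alpha T^\alpha$ of affine subtori of $T$. We need the following facts \cite{Kal}, \cite[Sect.~4]{GHK13}.
\begin{itemize}
\item[(i)] The torus $T^\alpha$ has dimension $2\nu$. Its lattice $\Gamma^\alpha$ is the stabilizer of the corresponding plane.
\item[(ii)] Two distinct tori $T^\alpha,T^\beta$ are either parallel or transverse. In the second case they meet in finitely many $\nu$-tori $T^\theta$, which we call lines, with lattice $\Gamma^{\alpha\beta}=\Gamma^\alpha\cap\Gamma^\beta$. Distinct lines meet in a finite set.
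\item[(iii)] $H^j(\Omega)\cong H_{n-j}(T,A)$.
\end{itemize}
Coefficients are integers throughout. We identify the $j$-th homology of a torus with the exterior power $\Lambda_j$ of its lattice. As in \cite{GHK08}, the cokernel of $H_{n-j}(A)\to H_{n-j}(T)$ is denoted by $S_j$; it is a subgroup of $H^j(\Omega)$. Since $H^j(\Omega)=0$ for $j>n-3$, we have to compute $H_k(T,A)$ for $3\le k\le n$. We fix such a $k$ and put $q=k-1$.

\section{Cohomology Computation}

\subsection{Separating the tori}

Let $\tilde A$ be the disjoint union of the $T^\alpha$, and let $H_*(T,\tilde A)$ be the homology of the mapping cone of $\tilde A\to T$. A $k$-cycle of the cone is a pair $(\xi;z)$, where $z$ is a $q$-cycle in $\tilde A$ whose image in $T$ is $\partial\xi$. The pairs $(\eta;\partial\eta)$, with $\eta$ a chain in $\tilde A$, are boundaries.

Triangulate $T$ so that all the tori are subcomplexes, and let $R_*$ be the kernel of the surjection $C_*(\tilde A)\to C_*(A)$. For a line $\theta$, let $O_\theta$ be the group of formal combinations, with coefficient sum zero, of the planes containing it. There is an obvious chain map
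\[
\bigoplus_\theta C_*(T^\theta)\otimes O_\theta\longrightarrow R_* .
\]
It is onto, because two planes containing a simplex meet in a line containing it. It is injective in positive degrees, because a simplex of positive dimension lies in at most one line. Its kernel is therefore a free group in degree $0$. Hence $H_j(R)=\bigoplus_\theta\Lambda_j\Gamma^\theta\otimes O_\theta$ for $j\ge2$, and $H_1(R)$ is free. We now use the exact sequences
\begin{gather}
H_q(R)\to H_q(\tilde A)\to H_q(A)\to H_{q-1}(R),\notag\\
H_q(R)\to H_k(T,\tilde A)\to H_k(T,A)\to H_{q-1}(R).\label{eq:cone}
\end{gather}
Their last term is free, so in each of them the third group has the same torsion as the cokernel of the first map.

For $w\in\Lambda_q\Gamma^\alpha$, write $w^\alpha$ for the corresponding element of $\bigoplus_\alpha\Lambda_q\Gamma^\alpha$. The first sequence gives $\Tors H_q(A)=\Tors B_q$, where
\[
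B_q=\Bigl(\bigoplus_\alpha\Lambda_q\Gamma^\alpha\Bigr)\Big/\bigl\langle w^\alpha-w^\beta\ \big|\ w\in\Lambda_q\Gamma^{\alpha\beta}\bigr\rangle .
\]
Here and below, $(\alpha,\beta)$ runs over the transverse pairs. To make the second sequence explicit, we have to keep track of volumes.

\subsection{Volumes of chains}

Let $L$ be a lattice with basis $(b_i)$. Integration of constant forms assigns to each piecewise linear $k$-chain $\xi$ in the torus $(L\otimes\R)/L$ a volume $P(\xi)\in\Lambda_kL\otimes\R$. The volume of a cycle is its homology class.

For $a=(a_1,\dots,a_q)\in L^q$ we write $w=a_1\wedge\dots\wedge a_q$, and we let $[a]$ be the linear $q$-torus through $0$ spanned by $a$, that is, the Pontryagin product of the loops $a_i$. Let $z_L(w)$ be the combination of coordinate tori $[b_{i_1},\dots,b_{i_q}]$, $i_1<\dots<i_q$, which represents $w$.

Define $\varphi_L:L/2L\to\Lambda_kL/2\Lambda_kL$ by
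\[
\varphi_L\Bigl(\sum x_ib_i\Bigr)=\sum_{j_1<\dots<j_k}x_{j_1}\cdots x_{j_k}\;b_{j_1}\wedge\dots\wedge b_{j_k},
\]
and put $D_y\varphi(x)=\varphi(x+y)-\varphi(x)$. Permanents and determinants agree modulo 2, so the $k$-th difference $D_{y_1}\cdots D_{y_k}\varphi_L$ is the constant $y_1\wedge\dots\wedge y_k$. We set
\[
Q_L(a)=D_{a_1}\cdots D_{a_q}\varphi_L(0).
\]
We claim that
\begin{equation}
\partial\xi=[a]-z_L(w)\quad\Longrightarrow\quad 2P(\xi)\in\Lambda_kL\ \text{ and }\ 2P(\xi)\equiv Q_L(a)\pmod 2 .
\label{eq:vol}
\end{equation}

To see this, note that $\psi(a)=P(\xi)\bmod\Lambda_kL$ depends only on $a$. If all $a_i$ are basis vectors, $\xi$ can be chosen inside a torus of dimension at most $q$, and $\psi(a)=0$. The loops $x$, $y$ and $x+y$ bound a triangle of volume $\pm\frac12x\wedge y$. Multiplying it by the remaining loops gives
\[
\psi(x+y,a_2,\dots)=\psi(x,a_2,\dots)+\psi(y,a_2,\dots)+\tfrac12\,x\wedge y\wedge a_2\wedge\dots\wedge a_q ,
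\]
and likewise in the other arguments. These properties determine $\psi$. The function $\frac12Q_L$ has them too: it vanishes on tuples of basis vectors since $q<k$, and $D_{x+y}=D_x+D_y+D_xD_y$. This proves (\ref{eq:vol}).

\subsection{Generators and relations}

Choose bases of $\Gamma$, of each $\Gamma^\alpha$, and of each $\Gamma^{\alpha\beta}$. Choose homomorphisms $h_\alpha:\Lambda_q\Gamma^\alpha\to\Lambda_k\Gamma$ such that $h_\alpha(w)\equiv Q_\Gamma(a)$ modulo 2 whenever $a$ is an increasing tuple of basis vectors of $\Gamma^\alpha$. For an arbitrary $q$-tuple $a$ in $\Gamma^\alpha$, let $g_\alpha(a)\in\Lambda_k\Gamma^\alpha$ be a lift of $Q_{\Gamma^\alpha}(a)$. We can pass from $[a]$ to $z_\Gamma(w)$ either directly or by way of $z_{\Gamma^\alpha}(w)$, so (\ref{eq:vol}) gives
\begin{equation}
g_\alpha(a)+h_\alpha(w)\equiv Q_\Gamma(a)\pmod2 .
\label{eq:ghQ}
\end{equation}
For an increasing tuple $a$ of basis vectors of $\Gamma^{\alpha\beta}$, the element
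\[
c_{\alpha\beta}(a)=\tfrac12\bigl(g_\alpha(a)+h_\alpha(w)-g_\beta(a)-h_\beta(w)\bigr)
\]
therefore lies in $\Lambda_k\Gamma$. We define
\begin{align}
U_k&=\Lambda_k\Gamma\big/\bigl\langle\Lambda_k\Gamma^\alpha,\ \Gamma\wedge\Lambda_q\Gamma^{\alpha\beta}\bigr\rangle,\notag\\
G_k&=\Bigl(U_k\oplus\bigoplus_\alpha\Lambda_q\Gamma^\alpha\Bigr)\Big/\bigl\langle w^\alpha-w^\beta-c_{\alpha\beta}(a)\bigr\rangle .
\label{eq:G}
\end{align}
These groups are built from the lattices alone.

Choose a point $x_\alpha\in E$ above $T^\alpha$, and let $z_\alpha(w)$ be the cycle $z_{\Gamma^\alpha}(w)$ translated by $x_\alpha$. Translation of a cycle of class $w$ by a vector $x$ sweeps out a chain of volume $x\wedge w$. Moreover, the volume of a chain can be changed by any element of $\Lambda_k\Gamma$ by adding a cycle. By (\ref{eq:vol}) there are thus chains $\xi_\alpha(w)$ in $T$, linear in $w$, with
\[
\partial\xi_\alpha(w)=z_\alpha(w)-z_\Gamma(w),\qquad P(\xi_\alpha(w))=x_\alpha\wedge w+\tfrac12h_\alpha(w).
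\]
The map $(u,(w_\alpha))\mapsto\bigl(u+\sum\xi_\alpha(w_\alpha);\,\sum z_\alpha(w_\alpha)\bigr)$ splits the exact sequence of the cone. It gives an isomorphism
\begin{equation}
\Lambda_k\Gamma/\langle\Lambda_k\Gamma^\alpha\rangle\ \oplus\ \ker\Bigl(\bigoplus_\alpha\Lambda_q\Gamma^\alpha\to\Lambda_q\Gamma\Bigr)\ \cong\ H_k(T,\tilde A).
\label{eq:split}
\end{equation}

Up to sign, the image of $H_q(R)$ in (\ref{eq:cone}) is generated by the classes $(0;z^\alpha-z^\beta)$. Here $z$ is $[a]$ translated to a point $y\in T^\alpha\cap T^\beta$, and $z^\alpha,z^\beta$ are its copies in the two components of $\tilde A$. Let $y_\alpha$ be a lift of $y$ in $x_\alpha+\R\Gamma^\alpha$. By (\ref{eq:vol}) there is a chain $\eta_\alpha$ in $T^\alpha$ with
\[
\partial\eta_\alpha=z^\alpha-z_\alpha(w),\qquad P(\eta_\alpha)=(y_\alpha-x_\alpha)\wedge w+\tfrac12g_\alpha(a),
\]
and similarly for $\beta$. Our class is homologous to $(\eta_\beta-\eta_\alpha;\,z_\alpha(w)-z_\beta(w))$. Under (\ref{eq:split}) it thus corresponds to $w^\alpha-w^\beta+u$, where
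\[
u=P\bigl(\eta_\beta+\xi_\beta(w)-\eta_\alpha-\xi_\alpha(w)\bigr)=-c_{\alpha\beta}(a)-(y_\alpha-y_\beta)\wedge w .
\]
The base points have cancelled. The vector $y_\alpha-y_\beta$ lies in $\Gamma$. It takes every value $\gamma\in\Gamma$, because $x_\alpha+\R\Gamma^\alpha$ meets $\gamma+x_\beta+\R\Gamma^\beta$ by transversality. The relations are therefore exactly those in (\ref{eq:G}). In other words, the cokernel of $H_q(R)\to H_k(T,\tilde A)$ is the kernel of the natural map $G_k\to\Lambda_q\Gamma$. Consequently $\Tors H_k(T,A)\cong\Tors G_k$, and $S=S_{n-k}$ is the image of $U_k$ in $G_k$.

\subsection{The extension}

We have an exact sequence $0\to S\to G_k\to B_q\to0$. Suppose a combination of the relations in (\ref{eq:G}) has no component in $\bigoplus_\alpha\Lambda_q\Gamma^\alpha$. Then the terms $h_\alpha$ cancel, and twice what remains lies in $\langle\Lambda_k\Gamma^\alpha\rangle$. Hence the kernel of $U_k\to S$ is killed by 2. After 2 is inverted, the elements $w^\alpha-\frac12h_\alpha(w)$ satisfy the relations of $B_q$, and $G_k$ becomes $U_k\oplus B_q$.

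Put $\bar S=S/\Tors S=U_k/\Tors U_k$. The assignments $u\mapsto u$ and $w^\alpha\mapsto\frac12h_\alpha(w)$ respect the relations, so they define a homomorphism $V:G_k\to\frac12\bar S$. It induces a map $\kappa:B_q\to\frac12\bar S/\bar S\cong\bar S/2\bar S$. A lift to $G_k$ of a torsion element of $B_q$ is itself torsion exactly if $V$ vanishes on it. Such a lift exists exactly if $\kappa$ vanishes on the element. By (\ref{eq:ghQ}),
\begin{equation}
\kappa\bigl((a_1\wedge\dots\wedge a_q)^\alpha\bigr)=D_{a_1}\cdots D_{a_q}\varphi(0),
\label{eq:kappa}
\end{equation}
where $\varphi$ is the reduction of $\varphi_\Gamma$ to $\bar S/2\bar S$.

We may replace $\varphi$ by any other map on $\Gamma/2\Gamma$ with the same $k$-th difference. Indeed, if the $k$-th difference of a map vanishes, its $q$-th difference is an alternating multilinear form. So $\kappa$ changes only by a map which factors through $B_q\to\Lambda_q\Gamma$, and this vanishes on torsion. We collect these results in Theorem~\ref{thm1}.

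\begin{theorem}\label{thm1}
Let $\Omega$ be the hull of a canonical projection tiling of codimension 3 as above, of any dimension, and let $3\le k\le n$.
\begin{itemize}
\item[(a)] $\Tors H^{n-k}(\Omega)\cong\Tors G_k$. In particular, the torsion of $H^*(\Omega)$ depends only on $\Gamma$ and the sublattices $\Gamma^\alpha$, counted with multiplicity, and not on the positions of the singular planes.
\item[(b)] The odd torsion of $H^{n-k}(\Omega)$ is that of $U_k\oplus B_{k-1}$. The group $S_{n-k}$ is the quotient of $U_k$ by a subgroup killed by 2.
\item[(c)] $\Tors H_{k-1}(A)=\Tors B_{k-1}$, and with $\kappa$ given by (\ref{eq:kappa}) there is an exact sequence
\[
0\to\Tors S_{n-k}\to\Tors H^{n-k}(\Omega)\to\Tors H_{k-1}(A)\xrightarrow{\ \kappa\ }\bar S/2\bar S .
\]
\end{itemize}
\end{theorem}

In dimension three, the cases $k\ge4$ give back the statements of \cite{GHK08} on the torsion of $H^0$, $H^1$ and $H^2$. For $k=3$ and $S_3$ free, we obtain
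\begin{equation}
\Tors H^3(\Omega)=\ker\bigl(\kappa:\Tors H_2(A)\to S_3/2S_3\bigr).
\label{eq:ker}
\end{equation}

\section{Icosahedral Arrangements}

\subsection{Lattices and planes}

From now on $n=6$ and $k=3$. Let $\tau$ be the golden mean, $K=\Q(\tau)$ and $\OO=\Z[\tau]$. We write $x'$ for the conjugate of $x\in K$, and $\Nm(x)=xx'$. We identify $\Gamma\otimes\Q$ with $K^3\subset E^\perp$.

The icosahedral rotation group $Y$ has three orbits of special vectors:
\begin{itemize}
\item the vertices $u$ of an icosahedron, the orbit of $(1,\tau,0)$;
\item the vertices $v$ of a dodecahedron, the orbit of $(\tau,\tau^{-1},0)$, which contains $(1,1,1)$;
\item the roots $r$, the orbit of $(2,0,0)$.
\end{itemize}
The planes perpendicular to these are called 5-fold planes, 3-fold planes and mirrors. The \emph{type} of an arrangement lists the families it contains, written $5$, $3$ and $2$. All directions of a listed family are assumed to occur.

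The three icosahedral lattices are $\Gamma_F\subset\Gamma_P\subset\Gamma_I$, each of index 2 in the next. Here $\Gamma_P$ and $\Gamma_I$ are the spans of the $u$ over $\Z$ and over $\OO$. The lattice $\Gamma_F$ consists of the sums of an even number of the $u$, and it is the $\OO$-span of the roots.

The 15 root axes form five orthogonal frames, which $Y$ permutes as the alternating group. We write $[ij|kl]$ for the root whose half-turn acts as $(ij)(kl)$; it belongs to the remaining frame $m$. We write $v_{ij}$ for the 3-fold axis which is a body diagonal of the frames $i$ and $j$. The root $[ij|kl]$ is perpendicular to $v_{ij}$ and $v_{kl}$, and to two 5-fold axes. The roots are thereby the edges of the Petersen graph on the 3-fold axes, and also the edges of the complete graph on the 5-fold axes.

Put $\omega(x)=x\wedge\tau x$ and $e_r=\omega(r)$. The map $\omega$ obeys the parallelogram law, and $\omega(\mu x)=\Nm(\mu)\omega(x)$. For a lattice $L\subset K^3$, let $H(L)$ be the kernel of the map from $\Lambda_2L$ to the exterior square of $K^3$ over $K$. If $L$ has an $\OO$-basis, $H(L)$ is the group of Hermitian matrices over $\OO$, with $\omega(x)$ corresponding to $(x_ix_j')$. This holds because the kernel $J$ of $\OO\otimes_\Z\OO\to\OO$ is freely generated over $\OO$ by $1\otimes\tau-\tau\otimes1$. In rank two we write
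\[
\omega(x_1,x_2)=\bigl(\Nm(x_1),\Nm(x_2);\,x_1x_2'\bigr).
\]

Each $\Lambda_2\Gamma^{\alpha\beta}$ is generated by the primitive multiple of some $\omega(x)$, so it lies in $H(\Gamma^\alpha)$. The torsion of $B_2$ is therefore that of its subgroup
\[
C=\Bigl(\bigoplus_\alpha H(\Gamma^\alpha)\Bigr)\Big/\langle w^\alpha-w^\beta\rangle .
\]
It lies in the kernel of the natural map $\eps:C\to H(\Gamma)$.

We may assume that each direction occurs only once. Indeed, if $\tilde\alpha$ is parallel to $\alpha$, we use the same choices for both and take $w^{\tilde\alpha}-w^\alpha$ as new generators in (\ref{eq:G}). This shows that $\tilde\alpha$ adds to $G_3$ a direct summand
\begin{equation}
\Lambda_2\Gamma^\alpha\big/\bigl\langle\Lambda_2\Gamma^{\alpha\beta}\ \big|\ \beta\text{ transverse to }\alpha\bigr\rangle .
\label{eq:mult}
\end{equation}
The summand is free whenever the lines in $\alpha$ generate $H(\Gamma^\alpha)$. We shall see that this fails only for type 2 on $\Gamma_F$.

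The roots $b_1=(\tau^{-1},\tau,1)$, $b_2=(1,\tau^{-1},\tau)$, $b_3=(\tau,1,\tau^{-1})$ form an $\OO$-basis of $\Gamma_F$. The coordinates of $x$ in this basis are its scalar products with $\frac12(-1,\tau,0)$, $\frac12(0,-1,\tau)$ and $\frac12(\tau,0,-1)$. The functionals $x\cdot u$ and $x\cdot v$ are even on $\Gamma_F$ and nonzero modulo 2 on $\Gamma_I/\Gamma_F\cong\F_4$. Hence a 5-fold or 3-fold plane has the same lattice $\Gamma^\alpha\subset\Gamma_F$ for all three choices of $\Gamma$. We now describe the three kinds of planes.

\emph{5-fold planes.} In the basis $b_1,b_2$, the five root axes in such a plane give
\[
(1,0;0),\quad(0,1;0),\quad(-1,1;-\tau),\quad(1,-1;-\tau'),\quad(-1,-1;1).
\]
These generate $H(\Gamma^\alpha)$, and their only relation is that their sum vanishes. The three coordinate planes of the basis $b_i$ are 5-fold planes. So the twelve root axes in them generate $H(\Gamma_F)$.

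\emph{3-fold planes.} The plane $(1,1,1)^\perp=v_{ij}^\perp$ has the basis of roots $r_1=\tau(b_1-b_2)$, $r_2=\tau(b_2-b_3)$, and its third root is $r_3=r_1+r_2$. Put $\sigma_{ij}=(1,1;\tau)$ and $\sigma_{ji}=(1,1;\tau')$. Both are invariant under the 3-fold rotation, and the half-turn about $r_3$ exchanges them. The elements $e_{r_1},e_{r_2},e_{r_3},\sigma_{ij}$ form a basis of $H(\Gamma^\alpha)$.

Let $i$ be the Cartesian frame and $v_{ik}=(1,-1,-1)$. The planes $v_{ij}^\perp$ and $v_{ik}^\perp$ meet in the line of $s=(0,2,-2)=r_1-\tau^{-1}r_2$, which lies in a mirror of frame $i$. We call its images under $Y$ special lines. Since $r_2\cdot v_{ik}=-2$, the root $r_2$ belongs to frame $k$, and so $r_2=[ij|lm]$. We have $\omega(s)=(1,-1;\tau)=\sigma_{ij}-2e_{r_2}$. Thus roots and special lines generate $H(\Gamma^\alpha)$, and in $C$
\begin{equation}
\sigma_{ij}+\sigma_{ji}=e_{r_1}+e_{r_2}+e_{r_3},\qquad
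\sigma_{ij}-2e_{[ij|lm]}=\sigma_{ik}-2e_{[ik|lm]} .
\label{eq:three}
\end{equation}

\emph{Mirrors.} In the mirror $x_3=0$, the lattice $\Gamma_F^\alpha$ has the basis $(2,0,0)$, $(0,2,0)$. Call the corresponding elements $e_+=(1,0;0)$ and $e_-=(0,1;0)$, and transport this notation to all mirrors by $Y$. Each root then occurs once as $e_+$ and once as $e_-$, in the two other mirrors of its frame. The other mirrors cut a given one in these two root axes, two 5-fold axes $u,\tilde u$, and two 3-fold axes $v,\tilde v$. Putting $f=2\omega(u)$ and $t=2\omega(v)$, we find
\begin{equation}
f,\tilde f=\tfrac12(1,-1;\pm\tau'),\qquad t,\tilde t=\tfrac12(-1,-1;\pm\tau^2).
\label{eq:ft}
\end{equation}
As $\tau'+\tau^2=2$, the group $H(\Gamma_F^\alpha)$ has the basis $e_+,e_-,2f,f+t$. The six lines give $e_\pm,2f,2\tilde f,2t,2\tilde t$, which span a subgroup of index 2.

Next, $\Gamma_P^\alpha=\Gamma_F^\alpha+\Z u$. For $x\in\Gamma_F^\alpha$, the element $u\wedge x$ lies in $H(\Gamma_P^\alpha)+\Lambda_2\Gamma_F^\alpha$ only if $x\in2\OO u+2\Gamma_F^\alpha$, as one sees by taking determinants. In that case it lies in $\Z f+\Lambda_2\Gamma_F^\alpha$. Hence $H(\Gamma_P^\alpha)$ has the basis $e_+,e_-,f,t$.

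Finally, $\Gamma_I^\alpha$ has the basis $u=(1,\tau,0)$, $\tilde u=(-1,\tau,0)$, in which $v=(1,\tau')$ and $\tilde v=(\tau',1)$. So $\omega(u),\omega(\tilde u),\omega(v),\omega(\tilde v)$ form a basis of $H(\Gamma_I^\alpha)$. The three vertices of a face of the icosahedron are an $\OO$-basis of $\Gamma_I$, and its coordinate planes are mirrors. Hence the lines in these three mirrors generate $H(\Gamma_I)$.

\subsection{The group $U_3$ and the invariant $\kappa$}

If $\Gamma$ is an $\OO$-lattice, the determinant identifies $\Lambda_3\Gamma/(H(\Gamma)\wedge\Gamma)$ with $\OO$. Every type has the root axes among its lines. Hence $U_3=\OO$ for $\Gamma_F$ and all types, and also for $\Gamma_I$ if mirrors are present. In these cases we can take $\varphi(x)=x_1x_2x_3\bmod2\in\F_4$, with coordinates in an $\OO$-basis. Since $\tau^3=1$ in $\F_4$,
\begin{equation}
\kappa(\omega(x))=\varphi(x)+\varphi(\tau x)+\varphi(\tau^2x)=x_1x_2x_3\in\F_4 .
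\label{eq:cubic}
\end{equation}

For $\Gamma_F$ and the basis $b_i$, this is $0$ on the twelve root axes in the coordinate planes. The other three are the cyclic permutations of the vector with coordinates $(1,-\tau,1)$, and they give $\tau$. The vectors $s$ and $(2,2\tau,0)$ have coordinates $(\tau,-\tau^2,1)$ and $(\tau,-\tau,\tau)$, and both give $1$. By subtracting roots in the coordinate planes, any element of $C$ can be moved into $\ker\eps$ without changing $\kappa$. Hence
\begin{equation}
\kappa(\ker\eps)=\F_4\quad\text{on }\Gamma_F,\ \text{if 3-fold planes or mirrors are present.}
\label{eq:onto}
\end{equation}

For $\Gamma_I$ take the basis $(0,1,\tau),(1,\tau,0),(\tau,0,1)$. The other three 5-fold axes have the cyclic permutations of $(\tau^{-1},\tau^{-1},-1)$ as coordinates, and they give $\tau$. The vector $(1,1,1)$ gives $1$. As before, $\kappa(\ker\eps)=\F_4$ if mirrors are present.

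Up to sign, $\Lambda_3\Gamma_P$ has a basis indexed by the triples of 5-fold axes. These form two $Y$-orbits of ten, the faces and their complements. Put $u_{1,2}=(\pm1,\tau,0)$ and $u_{3,4}=(\tau,0,\pm1)$. The first Cartesian axis has $\Lambda_2$ generated by $(u_1-u_2)\wedge(u_3+u_4)$. Its products with $u_1$ and with $u_3$ identify, up to sign, two distinct triples in each orbit. Since $Y$ acts primitively on both orbits, $U_3$ is generated by two elements. The determinant maps it onto $2\OO$. So $U_3\cong\Z^2$ for $\Gamma_P$ and all types.

On $\Gamma_F$ the determinant takes values in $4\OO$. The map $\varphi$ of $\Gamma_P$ therefore has vanishing third difference on $\Gamma_F$. By the remark preceding Theorem~\ref{thm1},
\begin{equation}
\kappa=0\ \text{ on torsion classes for $\Gamma_P$ which are represented in }\textstyle\bigoplus_\alpha\Lambda_2\Gamma_F^\alpha .
\label{eq:P}
\end{equation}

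There remains $\Gamma_I$ without mirrors, where $U_3=\Lambda_3\Gamma_I/(H(\Gamma_F)\wedge\Gamma_I)$. Choose an $\OO$-basis $c_1,c_2,c_3$ of $\Gamma_I$ such that $c_1,c_2,2c_3$ is a basis of $\Gamma_F$, and put $L=\OO c_1+\OO c_2$. Grade $\Lambda_3\Gamma_I$ by the number of factors from $\OO c_3$. Modulo $H(L)\wedge\Gamma_I$, the three parts are $0$, $\OO\otimes_\Z\OO$ and $L\otimes\omega(c_3)$. The remaining generators of $H(\Gamma_F)$ are $4\omega(c_3)$ and $2(x\wedge\tau c_3-\tau x\wedge c_3)$ with $x\in L$. They impose the relations $2J$ and $2L\otimes\omega(c_3)$. Hence
\begin{equation}
U_3=\OO\oplus J/2J\oplus L/2L\cong\Z^2\oplus\Z_2^6 .
\label{eq:UI}
\end{equation}

\subsection{Arrangements without mirrors}

Here $C$ is the same for the three lattices, and we first work with $\Gamma_F$. Let $C_0\subset C$ be the subgroup generated by the $e_r$. Let $\Sigma_u\in\Z^{15}$ be the sum of the five $e_r$ with $r\perp u$. The six $\Sigma_u$ are independent, and $\eps:\Z^{15}\to H(\Gamma_F)\cong\Z^9$ is onto. Its kernel thus consists of the integral vectors $\sum n_u\Sigma_u$. The coefficient of the edge $u\tilde u$ is $n_u+n_{\tilde u}$, so these are the vectors with $n\in\Z^6\cup(\Z+\frac12)^6$.

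\emph{Type 5.} We have $C=\Z^{15}/\langle\Sigma_u\rangle\cong\Z^9\oplus\Z_2$. The torsion element is $\sum_re_r$, and $\kappa$ takes the value $3\tau\ne0$ on it.

\emph{Type 3,5.} By (\ref{eq:three}), $C/C_0$ has order at most 2, and $C_0$ is a quotient of the group just found. So $\ker\eps$ has order at most 4. By (\ref{eq:onto}), $\kappa$ maps $\Tors C=\ker\eps$ isomorphically onto $\F_4$.

\emph{Type 3.} Now (\ref{eq:three}) is a presentation of $C$, and again $|C/C_0|\le2$. There is a homomorphism $\lambda_3:C\to\frac12\Z$ with $\lambda_3(e_r)=1$ and $\lambda_3(\sigma_{ij})=\frac32$. It shows that $\Tors C\subset C_0$. Since $\lambda_3(\Sigma_u)=5$, the torsion lies in the image of the rank 5 lattice $M$ of those $\sum n_u\Sigma_u$ which have $\sum n_u=0$.

Adding three of the relations (\ref{eq:three}) gives $2\Delta=0$ in $C$, where
\[
\Delta=e_{[ij|lm]}-e_{[ik|lm]}+e_{[ik|jm]}-e_{[il|jm]}+e_{[il|km]}-e_{[ij|km]} .
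\]
So $\Delta\in M$. The only vectors of $M$ with six coefficients $\pm1$ and all others zero are those for which $n$ has three entries $\frac12$ and three entries $-\frac12$. Up to sign these form one $Y$-orbit, and they generate $M$. Hence $C$ has rank 10, and its torsion is killed by 2.

A homomorphism $C\to\F_2$ consists of five values $\sigma_i$, together with a function on the edges of the Petersen graph whose sum at the vertex $ij$ is $\sigma_i+\sigma_j$. For each choice of the $\sigma_i$ there are $2^6$ such functions. So $\dim C/2C=11$, and $C\cong\Z^{10}\oplus\Z_2$. Finally, $\Delta$ is congruent to $\sum_re_r$ modulo the $\Sigma_u$, on which (\ref{eq:cubic}) vanishes. Thus $\kappa(\Delta)\ne0$.

In all three cases $\kappa$ is injective on $\Tors C$, so $H^3$ is free for $\Gamma_F$. For $\Gamma_P$, (\ref{eq:P}) gives $\Tors H^3=\Tors C$.

For $\Gamma_I$, note that the maps $\varphi_{\Gamma_I}$ and $\varphi_{\Gamma_F}$, with values in $\Lambda_3\Gamma_I/2\Lambda_3\Gamma_I$, have the same third difference on $\Gamma_F$. The $h_\alpha$ for the two lattices can therefore be chosen to differ by a single homomorphism on $\Lambda_2\Gamma_F$, which cancels in $c_{\alpha\beta}$. So $G_3$ for $\Gamma_I$ is the pushout of the extension $0\to\OO\to G_3\to B_2\to0$ for $\Gamma_F$ along the map from $\OO$ to the group (\ref{eq:UI}). This map is divisible by 2, since $\OO$ is generated by $c_1\wedge c_2\wedge2c_3$ and $\tau c_1\wedge c_2\wedge2c_3$. As $\Tors B_2$ is killed by 2, the pushout splits. We obtain $\Tors H^3=\Z_2^6\oplus\Tors C$.

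\subsection{Mirrors only}

We write $C_I$, $C_P$, $C_F$ for the group $C$ of type 2 on the three lattices. The three mirrors of frame $m$ contain all six 5-fold axes, and they contain the pairs $v_{ij},v_{kl}$ given by the three splittings of the other four indices.

We shall need the group $W$ with generators $t_{ij}=t_{ji}$ and relations $t_{ij}+t_{kl}=t_{ik}+t_{jl}$. The relations say that $t_{ij}-t_{ik}$ does not depend on $i$. It follows that $t_{ij}=p_i+p_j+c$ with $p_5=0$, and that $W$ is free on $p_1,\dots,p_4,c$. We also use that the six $\omega(u)$ span a group of rank 5 in $H(\Gamma)$. This is because they are not all equal, their sum vanishes, and the permutation representation on the 5-fold axes is $1\oplus5$.

\emph{The lattice $\Gamma_I$.} In each mirror put $X=\omega(u)+\omega(\tilde u)$ and $Z=\omega(v)+\omega(\tilde v)$. By (\ref{eq:ft}), $e_+=X-Z$ and $e_-=-X-Z$. So $C_I$ is generated by the $\omega(u)$ and $\omega(v)$, with one relation for each root, which equates its two expressions. Modulo the $\omega(u)$ we get the free group $W$. The sum of the three relations of a frame is $2\sum_u\omega(u)=0$. Hence $C_I$ has rank 10, and $\sum_u\omega(u)$ generates its torsion. On this element $\kappa=3\tau\neq0$. Thus $C_I\cong\Z^{10}\oplus\Z_2$, and $H^3$ is free.

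\emph{The lattice $\Gamma_P$.} The group $C_P$ has generators $e_r$, $f$, $t$, and for each mirror the relations
\begin{equation}
f+\tilde f=e_+-e_-,\qquad t+\tilde t=-e_+-e_- .
\label{eq:AK}
\end{equation}
Summation over a frame gives $\sum f=0$, so the $f$ span a free group of rank 5. Modulo this group, the roots of frame $m$ have a common value $d_m$, and $t_{ij}+t_{kl}=-2d_m$. Put $y_m=-d_m-c$. The relations become $\sum_{i\ne m}p_i=2y_m$. They give $p_m=2y_5-2y_m$ and leave the single relation $2(3y_5-y_1-\dots-y_4)=0$. So $C_P$ has rank 10, and its torsion has order at most 2.

Let $\rho$ be a 5-fold rotation, and take a mirror containing two adjacent vertices $v,\rho v$ of the dodecahedral face on its axis. This mirror does not contain the axis. Add its two relations (\ref{eq:AK}) and sum over the powers of $\rho$. We get $2z=0$, where
\[
z=\sum_{j=0}^4\rho^j(f+t+e_-).
\]
Fix a frame. Let $\chi:C_P\to\F_2$ be $1$ on the roots of this frame and $0$ on all other generators. It respects (\ref{eq:AK}), and $\chi(z)=1$ because $\rho$ permutes the frames cyclically. So $\Tors C_P=\{0,z\}$. Since $f+t\in H(\Gamma_F^\alpha)$, (\ref{eq:P}) gives $\kappa(z)=0$. Hence $\Tors H^3=\Z_2$.

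\emph{The lattice $\Gamma_F$.} Twice any defining relation $w^\alpha-w^\beta$ of $C_P$ is a relation of $C_F$. So the kernel of the natural map $\pi:C_F\to C_P$ is killed by 2, and $C_F$ has rank 10. The formula for $z$ defines a lift $\tilde z\in C_F$, so $\ker\pi$ has index 2 in $\Tors C_F$.

Modulo $2H(\Gamma_F^\alpha)$, the elements $2f,2\tilde f,2t,2\tilde t$ of a mirror coincide. A basis of $C_F/2C_F$ therefore consists of the 15 roots, one element $f+t$ for each mirror, and one common class $2f$. So $\Tors C_F$ has $31-10=21$ cyclic summands.

Define $\tilde\chi:C_F\to\Z_4$ to be $0$ on the mirrors outside the fixed frame, and
\begin{equation}
\tilde\chi(a,b;c_0+c_1\tau)=a+b+c_0+c_1
\label{eq:chi}
\end{equation}
on the three mirrors of that frame. By (\ref{eq:ft}) it vanishes on $2f,2\tilde f,2t,2\tilde t$, so it is well defined. Modulo 2 it equals $\chi\circ\pi$. Hence $\tilde z$ has order 4, and $\Tors C_F\cong\Z_2^{20}\oplus\Z_4$.

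It remains to evaluate $\kappa$ on $\ker\pi$. The vector $\hat v=\tau^2v$ is a sum of three vertices $u$, so $u\pm\hat v\in\Gamma_F$. Any $u$ and $v$ lie in a common mirror. In it, the element $h(u,v)=\omega(u+\hat v)+\omega(u-\hat v)$ equals $f+t$. Therefore
\[
y=h(u_1,v_1)-h(u_2,v_1)-h(u_1,v_2)+h(u_2,v_2)
\]
lies in $\ker\pi$, for arbitrary vertices $u_1,u_2$ and $v_1,v_2$. Modulo $2\Gamma_F$, every $2\hat v$ is equal to $g=\tau(b_1+b_2+b_3)$. By (\ref{eq:cubic}) we have $\kappa(h(u,v))=D_g\varphi(u-\hat v)$, and so
\[
\kappa(y)=\det(u_2-u_1,\ \hat v_2-\hat v_1,\ g)\bmod 2 ,
\]
with the determinant taken in the basis $b_i$. Choosing $v_1,v_2$ adjacent, we can make $\hat v_2-\hat v_1$ a unit multiple of $b_1$. We can also make $u_2-u_1$ equal to $b_2$ or to $\tau b_2$. Hence $\kappa(\ker\pi)=\F_4$.

The kernel of $\kappa$ on $\Tors C_F$ thus has index 4. It contains an element of order 4, namely $\tilde z$ corrected by an element of $\ker\pi$. So it is $\Z_2^{18}\oplus\Z_4$. By (\ref{eq:mult}), each additional parallel mirror contributes one more summand $\Z_2$.

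\subsection{Mirrors together with other planes}

In the basis of $\Gamma_F^\alpha$ used above, a mirror contains the vectors
\[
s=(1,\pm1),\qquad p=(\tau^{-1},\pm\tau),\qquad w=(\tau,\pm1).
\]
The first two lie in 3-fold planes and the third in a 5-fold plane. Their images under $\omega$ are $(1,1;\pm1)$, $(-1,-1;\mp\tau^{-2})$ and $(-1,1;\pm\tau)$. So $H(\Gamma_F^\alpha)$ is generated by $e_\pm,\omega(s),\omega(p)$, and also by $e_\pm,\omega(w),2f$.

\emph{The lattice $\Gamma_F$.} By (\ref{eq:onto}), it is enough to show that $|\ker\eps|\le4$. Then $\kappa$ is injective on the torsion, and $H^3$ is free.

For type 2,3,5, the group $C$ is a quotient of that of type 3,5, and the bound follows.

For type 2,5, the group $C/C_0$ is generated by the six elements $2f$, and the sum of any two of them vanishes in it. So $|C/C_0|\le2$, and we conclude as for type 3,5.

For type 2,3, the group $C$ is a quotient of that of type 3. There $\ker\eps\cong\Z\oplus\Z_2$. On it $\lambda_3$ takes values in $\frac52\Z$, because it takes values in $5\Z$ on $C_0\cap\ker\eps$. A mirror imposes the new relation $\omega(1,1)+\omega(1,-1)-2e_+-2e_-=0$, whose left side has $\lambda_3=-5$. Again $|\ker\eps|\le4$.

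\emph{The lattices $\Gamma_P$ and $\Gamma_I$.} Roots and special lines lie in mirrors, so $C$ is now a quotient of $C_P$ or $C_I$. In both of these groups, $\ker\eps\cong\Z\oplus\Z_2$. Define $\lambda(a,b;c)=a+b$ on each mirror, in its root basis. This gives homomorphisms $C_P\to\Z$ and $C_I\to\frac12\Z$.

Consider the functional on $H(\Gamma_I)$ which sends $\omega(x)$ to the sum of the norms of the Cartesian coordinates of $x$. On the mirror $x_3=0$ it equals $4\lambda$. It is $Y$-invariant modulo 5, because its value is congruent to $x\cdot x$ modulo $\sqrt5$. So on $\ker\eps$, the map $\lambda$ takes values in $5\Z$ for $\Gamma_P$ and in $\frac52\Z$ for $\Gamma_I$.

Each additional family of planes kills two elements of $\ker\eps$. In a 5-fold plane, let $r_\pm$ be the roots at $72^\circ$ from a root $r$. Then $r_++r_-=\tau^{-1}r$, and $r_+-r_-$ is a vector $w$ of the mirror $r^\perp$. The two elements are
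\[
\Sigma_u\qquad\text{and}\qquad 2e_{r_+}+2e_{r_-}+e_r-\omega(w).
\]
In the 3-fold plane $v_{ij}^\perp$, the vector $r_1-r_2$ is a vector $p$ of the mirror $r_3^\perp$. Let $\bar s$ be the image of $s=r_1-\tau^{-1}r_2$ under the half-turn about $r_3$. The two elements are
\[
\omega(s)+\omega(\bar s)+e_{r_1}+e_{r_2}-e_{r_3}\qquad\text{and}\qquad 2e_{r_1}+2e_{r_2}-e_{r_3}-\omega(p).
\]
All four have $\lambda=5$. For $\Gamma_I$, it follows that $|\ker\eps|\le4$ in $C$. Since $\kappa(\ker\eps)=\F_4$, the group $H^3$ is free.

For $\Gamma_P$, the map $(\lambda,\chi)$ embeds $\ker\eps$ in $5\Z\oplus\F_2$. By (\ref{eq:chi}), $\chi$ is $1$ on $\omega(s)$, $\omega(p)$ and $\omega(w)$ if their mirror belongs to the fixed frame, and $0$ otherwise. In each of the two pairs above, the five terms of the first element belong to five different frames, so it has $\chi=1$. The second element has $\chi=0$. Each pair therefore generates $\ker\eps$. So $C$ is free, and so is $H^3$.

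All cases have now been treated, and we arrive at Theorem~\ref{thm2}.

\begin{theorem}\label{thm2}
Consider a canonical projection tiling with lattice $\Gamma_P$, $\Gamma_F$ or $\Gamma_I$, whose plane directions form a union of the families of 5-fold planes, 3-fold planes and mirrors. For arbitrary positions and multiplicities of the planes, the torsion of $H^3(\Omega)$ is as follows, where $L_2$ is the number of orbits of planes.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
planes & $\Gamma_P$ & $\Gamma_F$ & $\Gamma_I$\\
\hline
5-fold & $\Z_2$ & $0$ & $\Z_2^7$\\
3-fold & $\Z_2$ & $0$ & $\Z_2^7$\\
3-fold and 5-fold & $\Z_2^2$ & $0$ & $\Z_2^8$\\
mirrors & $\Z_2$ & $\Z_2^{L_2+3}\oplus\Z_4$ & $0$\\
mirrors and one or both other families & $0$ & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
The group $S_3$ is $\Z^2$, except for $\Gamma_I$ without mirrors, where it is $\Z^2\oplus\Z_2^6$.
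\end{theorem}

\section{Results and Discussion}

Table~\ref{tab:ex} applies Theorem~\ref{thm2} to the four tilings studied in \cite{GHK08,GHK13}. Their lattices, plane directions and free ranks are taken from \cite{GHK08}. The dual canonical $D_6$ tiling has $L_2=15$, which can be read off from $\mathrm{rk}\,H^1=L_2-3=12$. The Danzer tiling had already been settled in \cite{GHK13}; the other three values of $H^3$ are the ones left open there. As the lower degrees were known, the integer cohomology groups of all four tilings are now determined.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $\Gamma$ & planes & $\Tors H_2(A)$ & image of $\kappa$ & $H^3(\Omega)$\\
\hline
Danzer & F & 5-fold & $\Z_2$ & $\Z_2$ & $\Z^{20}$\\
Ammann-Kramer & P & mirror & $\Z_2$ & $0$ & $\Z^{181}\oplus\Z_2$\\
dual canonical $D_6$ & F & mirror & $\Z_2^{20}\oplus\Z_4$ & $\Z_2^2$ & $\Z^{331}\oplus\Z_2^{18}\oplus\Z_4$\\
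canonical $D_6$ & F & 3,5-fold & $\Z_2^2$ & $\Z_2^2$ & $\Z^{205}$\\
\hline
\end{tabular}
\end{center}
\caption{Top cohomology of four icosahedral tilings, with the data entering (\ref{eq:ker}).}
\label{tab:ex}
\end{table}

Our hand computation of $\Tors H_2(A)$ agrees in all four cases with the machine computation in \cite{GHK08}. The passage to $H^3$, however, changes the torsion for all but the Ammann-Kramer tiling. The argument in \cite{GHK08} overlooks classes in $H_3(A;\F_2)$ which do not lift to integral classes, and it is these that $\kappa$ detects. When $S_3\cong\Z^2$, formula (\ref{eq:ker}) allows the index of $\Tors H^3(\Omega)$ in $\Tors H_2(A)$ to be 1, 2 or 4. The table shows that each value occurs. The entries for $\Gamma_I$ in Theorem~\ref{thm2} show that $S_3$ need not be free, even under icosahedral symmetry.

The independence of positions in Theorem~\ref{thm1} does not extend to codimension four. Take the planar pattern with lattice $\OO^2$ and a triangular window with sides on $x=0$, $y=0$ and $x+y=c$, where $0\neq c\in K$. The three 2-tori meet in one triple point if $c\in\OO$, and in three double points otherwise. Accordingly, $H^2$ is $\Z^5$ or $\Z^6$. Now form the product with a planar projection tiling which has torsion in $H^2$, such as the T\"ubingen triangle tiling \cite{GHK13}. By the K\"unneth formula, the torsion in $H^4$ of the product depends on $c$.

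\end{document}
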